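\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Sp}{{\mathbb S}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{The sharp range of exponents for weakly coercive\\ elliptic inequalities with a nonlocal term}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the inequality $-\dv[\A(x,u,\nabla u)]\geq (I_\alpha\ast u^p)u^q$ in $\R^N$ and in exterior domains, where $I_\alpha$ is the Riesz potential, $p>0$ and $q\in\R$. We find all exponents for which some weakly-$m$-coercive operator admits a positive solution, including the borderline cases. If $p\geq m-1$ or $\alpha\geq N-m$, the answer is the same as for the $m$-Laplacian. For $\alpha<N-m$ the range is strictly larger and involves new critical lines. The whole range is attained by operators $-\dv(a(x)|\nabla u|^{m-2}\nabla u)$ with $0<a\leq1$. We also show that the range of the $m$-Laplacian is necessary under a mild nondegeneracy condition, and sufficient for every operator of mean curvature type.
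\end{abstract}

\section{Introduction}

This paper deals with positive solutions of
\begin{equation}\label{go}
L_\A u=-\dv[\A(x,u,\nabla u)]\geq (I_\alpha\ast u^p)u^q\quad\mbox{ in }\Omega,
\end{equation}
where $\alpha\in(0,N)$, $p>0$ and $q\in\R$. The set $\Omega\subset\R^N$, $N\geq1$, is an \emph{exterior domain}, by which we mean an open set with bounded complement; $\Omega=\R^N$ is allowed. The Riesz potential is $I_\alpha(x)=A_\alpha|x|^{\alpha-N}$ with a normalizing constant $A_\alpha>0$, and the convolution is taken over $\Omega$. The field $\A(x,u,\eta)$ is measurable, continuous in $\eta$, and belongs to one of the following classes, taken from \cite{BP,GKS}.

\begin{definition}
Let $m>1$ and $m'=m/(m-1)$. The inequalities below are required for all $(x,u,\eta)$, with fixed positive constants.
\begin{itemize}
\item $\A$ is $W$-$m$-$C$ (weakly-$m$-coercive) if $\A\cdot\eta\geq c|\A|^{m'}$.
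\item $\A$ is $S$-$m$-$C$ (strongly-$m$-coercive) if $\A\cdot\eta\geq c_1|\eta|^m\geq c|\A|^{m'}$.
\item $\A$ is of mean curvature type $(H_m)$ if $\A=A(|\eta|)\eta$, where $A\in C(0,\infty)$, $tA(t)$ is nondecreasing, $A(t)\leq Mt^{m-2}$ for $t>0$, and $A(t)\geq M^{-1}t^{m-2}$ for $0<t<1$.
\end{itemize}
\end{definition}

\begin{example}\label{ex}
Both $S$-$m$-$C$ and $(H_m)$ operators are $W$-$m$-$C$ and satisfy
\begin{equation}\label{nd}
\A(x,u,\eta)\cdot\eta\geq c\min\{|\eta|,|\eta|^m\}.
\end{equation}
The $m$-Laplacian belongs to all three classes. The field $a(x)|\eta|^{m-2}\eta$ with $0<a\leq1$ is $W$-$m$-$C$, but need not satisfy \eqref{nd}.
\end{example}

\begin{definition}
A positive function $u\in C(\Omega)$ is a solution of \eqref{go} if
\begin{itemize}
\item $u\in W^{1,\ell}_{loc}(\Omega)$ and $\A(x,u,\nabla u)\in L^{\ell'}_{loc}(\Omega)^N$ for some $\ell\in[1,\infty)$;
\item $\int_\Omega u^p(y)(1+|y|)^{\alpha-N}dy<\infty$ and $(I_\alpha*u^p)u^q\in L^1_{loc}(\Omega)$;
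\item $\int_\Omega\A(x,u,\nabla u)\cdot\nabla\varphi\geq\int_\Omega(I_\alpha*u^p)u^q\varphi$ for all $0\leq\varphi\in C_c^\infty(\Omega)$.
\end{itemize}
\end{definition}

For $W$-$m$-$C$ operators the first condition holds whenever $u\in W^{1,m}_{loc}(\Omega)$. By mollification, it allows all nonnegative, continuous, compactly supported test functions in $W^{1,\ell}$. In particular we may test with powers of $u$ times a cut-off function, a step on which \cite{GKS} also relies.

For local nonlinearities, weak coercivity is enough to reach the critical exponent. If $N>m$ and $m-1<q\leq\frac{N(m-1)}{N-m}$, then $L_\A u\geq u^q$ has no positive solution in $\R^N$ for any $W$-$m$-$C$ operator, and this is sharp for the $m$-Laplacian; see \cite{BP,DM,MP}.

Moroz and Van Schaftingen \cite{MV} found the exact range of existence for \eqref{go} when $L_\A=-\Delta$. Ghergu, Karageorgis and Singh \cite[Corollary 2.5]{GKS} did the same for $(H_m)$ operators with $A\in C^1(0,\infty)$ and
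\begin{equation}\label{upper}
tA'(t)\leq(m-2)A(t)\quad\mbox{ for small }t>0.
\end{equation}
Exact ranges were later obtained for the $m$-Laplacian with a Hardy potential \cite{GKS2} and, under restrictions on the exponents, for double phase operators \cite{G}. These results use pointwise lower bounds given by a comparison principle, which general $W$-$m$-$C$ operators do not have. For that class, the best result we know is \cite[Theorem 2.1]{GKS}, extended to Hardy terms in \cite[Section 3]{GKS2}. It gives nonexistence in a part of the region $q\leq m-1$ and says nothing when $q>m-1$.

Here we determine the exact range for the $W$-$m$-$C$ class. In view of the local case, one might expect it to be the range of the $m$-Laplacian. We prove that this is true for $p\geq m-1$ and false in general for $p<m-1$. The reason is that a degenerate operator can send its flux to infinity through thin sets on which $u$ is large, and the averages of $u^p$ hardly detect these sets when $p<m-1$.

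Our nonexistence proofs use the test functions of \cite{BP,MP,GKS}, restricted to a sublevel set of $u$. In the borderline cases we let the power of $u$ depend on the radius, an idea of Grigor'yan and Kondratiev \cite{GK} developed by Grigor'yan and Sun \cite{GS}. The new solutions are built from a flow on the sphere that concentrates on ever finer scales. We then make the coefficient scalar by convex integration, using the Baire category scheme of \cite{K,DS}. Approximation of anisotropic operators by isotropic ones goes back to \cite{MS}, and convex integration was applied to isotropic equations in \cite{AFS}.

The results are stated in Section 2 and the basic estimates are proved in Section 3. Sections 4--7 contain the proofs of the theorems. The letters $c,C$ denote positive constants that may change from line to line and may depend on the solution, but not on the radius $R$.

\section{Main Results}

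Throughout the paper we write
$$
n=N-m,\qquad P=\frac p{m-1},\qquad Q=\frac q{m-1}.
$$
We say that \emph{condition} (E) holds if $N>m$ and
\begin{align}
&nP>\alpha,\tag{E1}\label{E1}\\
&n(P+Q)>N+\alpha,\tag{E2}\label{E2}\\
&\begin{cases}
N(1-Q)<(n-\alpha)P&\mbox{ if }\alpha<n,\\
Q\geq1&\mbox{ if }\alpha=n,\\
nQ>\alpha&\mbox{ if }\alpha>n.
\end{cases}\tag{E3}\label{E3}
\end{align}
This is the range found in \cite[Corollary 2.5]{GKS}. We say that \emph{condition} (W) holds if $N>m$ and one of the following is true:
\begin{enumerate}
\item[(W1)] $p\geq m-1$ and (E) holds;
\item[(W2)] $p<m-1$, $\ N-2m\leq\alpha<N-m$,
$$
p+q>\frac{(N+\alpha)(m-1)}{N-m}\quad\mbox{ and }\quad q>m-1+\frac{m(m-1-p)}{N-m-\alpha};
$$
\item[(W3)] $p<m-1$, $\ \alpha<N-2m\ $ and $\ \displaystyle q>m-1-\frac{N-2m-\alpha}{N-m}\,p$.
\end{enumerate}
The first displayed inequality in (W2) is \eqref{E2}. The last inequalities in (W2) and (W3) read, respectively,
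\begin{align}
m(1-P)&<(n-\alpha)(Q-1),\label{W2}\\
n(1-Q)&<(n-m-\alpha)P.\label{W3}
\end{align}

\subsection{Nonexistence of solutions}

Our first theorem requires nothing beyond weak coercivity.

\begin{theorem}\label{thm1}
Let $\A$ be $W$-$m$-$C$. If {\rm(W)} fails, then \eqref{go} has no positive solution in any exterior domain.
\end{theorem}

A mild lower bound on $\A$ restores the range of the $m$-Laplacian.

\begin{theorem}\label{thm2}
Let $\A$ be $W$-$m$-$C$ and satisfy \eqref{nd}. If {\rm(E)} fails, then \eqref{go} has no positive solution in any exterior domain.
\end{theorem}

\subsection{Existence of solutions in $\R^N$}

Both theorems above are optimal.

\begin{theorem}\label{thm3}
If $\A$ is $(H_m)$ and {\rm(E)} holds, then \eqref{go} has a bounded, radial, Lipschitz, positive solution in $\R^N$.
\end{theorem}

\begin{theorem}\label{thm4}
If {\rm(W)} holds, then there is a measurable function $a:\R^N\to(0,1]$, with $1/a$ locally bounded, such that
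\begin{equation}\label{iso}
-\dv\big(a(x)|\nabla u|^{m-2}\nabla u\big)\geq(I_\alpha*u^p)u^q\quad\mbox{ in }\R^N
\end{equation}
has a bounded, locally Lipschitz, positive solution.
\end{theorem}

Together with Example \ref{ex}, these theorems give the classification for each of the three classes.

\begin{corollary}\label{cor}
Let $N\geq1$, $m>1$, $\alpha\in(0,N)$, $p>0$ and $q\in\R$.
\begin{enumerate}
\item[\rm(i)] Inequality \eqref{go} has a positive solution for some $W$-$m$-$C$ operator if and only if {\rm(W)} holds.
\item[\rm(ii)] It has a positive solution for some $S$-$m$-$C$ operator if and only if {\rm(E)} holds.
\item[\rm(iii)] For each $(H_m)$ operator, it has a positive solution if and only if {\rm(E)} holds.
\end{enumerate}
Each statement is valid both for $\Omega=\R^N$ and for any other exterior domain.
\end{corollary}

Part (i) is the sharp form of \cite[Theorem 2.1]{GKS}. Part (iii) removes \eqref{upper} and the differentiability of $A$ from \cite[Corollary 2.5]{GKS}. We do not treat the systems studied there.

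Conditions (E) and (W) coincide if $\alpha\geq N-m$. If $\alpha<N-m$, then (W) holds for every $p>0$ once $q$ is large, whereas (E) requires $p>\frac{\alpha(m-1)}{N-m}$. For instance, in $\R^6$ the inequality $-\Delta u\geq(I_1*u^p)u$ has a positive solution only if $p>3/4$. By contrast, for every $p>0$ the inequality $-\dv(a\nabla u)\geq(I_1*u^p)u$ has one for a suitable $0<a\leq1$.

\section{Preliminary Results}

\subsection{A priori estimates}

Let $\A$ be $W$-$m$-$C$, let $u$ be a positive solution of \eqref{go}, and put $F=\A(x,u,\nabla u)$. Fix $R_0>0$ with $\{|x|\geq R_0\}\subset\Omega$, and fix $0<\delta<\min_{\partial B_{R_0}}u$. Define
$$
\chi(t)=\min\{1,(2-2t/\delta)_+\},\qquad d\nu=\chi(u)\mathbf 1_{\{|x|>R_0\}}\,dx,\qquad w=(u/\delta)^{m-1}.
$$
Then $0<w<1$ $\nu$-almost everywhere. By the definition of a solution,
\begin{equation}\label{fin}
\int w^P|x|^{\alpha-N}d\nu<\infty,
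\end{equation}
and the set $\{R_0<|x|<R,\ u>\delta/2\}$ has measure $O(R^{N-\alpha})$. Hence $\nu(B_R)$ and $\nu(D_R)$, where $D_R=B_R\setminus B_{R/2}$, are comparable to $R^N$ for large $R$. From now on $R$ is always large. Set
$$
J(x)=\int(|x|+|y|)^{\alpha-N}w^P(y)\,d\nu(y),\qquad \mu=\int Jw^Q\,d\nu\in(0,\infty].
$$

\begin{lemma}\label{lmain}
There is $C>0$ such that, for all $s<1$ and all compactly supported Lipschitz functions $\psi\geq0$ on $\R^N$,
\begin{equation}\label{main}
\int Jw^{Q+s-1}\psi^m\,d\nu+(1-s)\int w^{s-1}\frac{F\cdot\nabla u}{u}\,\psi^m\,d\nu
\leq\frac{C}{(1-s)^{m-1}}\int w^s|\nabla\psi|^m\,d\nu.
\end{equation}
\end{lemma}

\begin{proof}
Let $\theta=(m-1)(1-s)$. The function $\chi(u)w^{s-1}\psi^m\mathbf 1_{\{|x|>R_0\}}$ vanishes near $\partial B_{R_0}$, so it is an admissible test function. Since $\chi'\leq0$, $F\cdot\nabla u\geq0$ and $I_\alpha*u^p\geq cJ$, we get
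$$
c\int Jw^{Q+s-1}\psi^m d\nu+\theta\int w^{s-1}\frac{F\cdot\nabla u}u\,\psi^m d\nu
\leq m\int w^{s-1}\psi^{m-1}|F||\nabla\psi|\,d\nu.
$$
By weak coercivity and Young's inequality,
$$
m\psi^{m-1}|F||\nabla\psi|\leq\frac\theta2\,\frac{F\cdot\nabla u}{u}\,\psi^m+C\theta^{1-m}u^{m-1}|\nabla\psi|^m,
$$
and \eqref{main} follows.
\end{proof}

\begin{remark}\label{raise}
Since $w<1$, both \eqref{fin} and \eqref{main} remain true if $P$ or $Q$ is replaced by a larger number, with $J$ and $\mu$ redefined accordingly. The rest of this subsection and Section 4 use only these two estimates. In an argument by contradiction we may therefore \emph{raise} $P$ or $Q$.
\end{remark}

For $s\neq0$ consider the means
$$
M_s(R)=\Big(\frac1{\nu(B_R)}\int_{B_R}w^s\,d\nu\Big)^{1/s},\qquad
M^*_s(R)=\Big(\frac1{\nu(D_R)}\int_{D_R}w^s\,d\nu\Big)^{1/s},
$$
and read $M_s^s$ and $(M_s^*)^s$ as $1$ when $s=0$. The means are nondecreasing in $s$. For $s>0$ we have $M_s^*(R)\leq CM_s(R)$ and $M_s(R)\leq CM_s(2R)$. Moreover,
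\begin{equation}\label{J}
J\geq cR^\alpha M_P(2R)^P\geq cR^{\alpha-N}\quad\mbox{ in }B_{2R}.
\end{equation}
Let $\phi_R$ be a cut-off function with $0\leq\phi_R\leq1$, $\phi_R=1$ in $B_R$, $\phi_R=0$ outside $B_{2R}$ and $|\nabla\phi_R|\leq C/R$. Taking $\psi=\phi_R$ in \eqref{main} gives, for each fixed $s<1$,
\begin{equation}\label{bas}
R^{m+\alpha}M_P(2R)^PM_{Q+s-1}(R)^{Q+s-1}\leq CM_s(2R)^s.
\end{equation}
The same holds with $M^*_{Q+s-1}$ in place of $M_{Q+s-1}$. The choices $s=0$ and $s=P$ yield
\begin{align}
R^{m+\alpha}M_P(R)^{P+Q-1}&\leq C&&\mbox{ if }Q\leq1,\label{b1}\\
R^{m+\alpha}M_P(R)^P&\leq CM^*_{Q-1}(R)^{1-Q}&&\mbox{ if }Q<1,\label{b2}\\
R^{m+\alpha}M_{P+Q-1}(R)^{P+Q-1}&\leq C&&\mbox{ if }P<1.\label{b3}
\end{align}
In \eqref{b1} we used $M_{Q-1}\leq M_P$ when $Q<1$. The next lemma takes the place of the pointwise lower bounds used in \cite{GKS}.

\begin{lemma}\label{llow}
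\begin{enumerate}
\item[\rm(i)] If $0<s<1$, then $\limsup_{R\to\infty}R^nM_s(R)^s=\infty$. In particular $n>0$.
\item[\rm(ii)] $\mu\leq C\limsup_{R\to\infty}R^nM_1(R)$. In particular $M_1(R)\neq o(R^{-n})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\psi=\min\{1,(2-\log|x|/\log R)_+\}$, and suppose that for some $s\in(0,1)$ and $K>0$
\begin{equation}\label{K}
\int_{B_r}w^s\,d\nu\leq Kr^m\quad\mbox{ for }R\leq r\leq R^2.
\end{equation}
Splitting $B_{R^2}\setminus B_R$ into dyadic shells gives $\int w^s|\nabla\psi|^md\nu\leq CK(\log R)^{1-m}$. Since $w^{s-1}\geq1$, estimate \eqref{main} implies
\begin{equation}\label{K2}
\int_{B_R}Jw^Q\,d\nu\leq CK\big[(1-s)\log R\big]^{1-m},
\end{equation}
where $C$ does not depend on $s$ or $K$.

(i) If the upper limit is finite, then \eqref{K} holds with a fixed $K$, and \eqref{K2} gives $\mu=0$, which is false. Since $M_s\leq1$, it follows that $n>0$.

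(ii) Let $K_0$ be a number larger than the upper limit and take $s=1-1/\log R$. Considering separately the cases $w\geq R^{-2N}$ and $w<R^{-2N}$, we find $w^s\leq e^{2N}(w+R^{-2N})$. Thus \eqref{K} holds with $K=C(K_0+R^{-m})$. Letting $R\to\infty$ in \eqref{K2} gives $\mu\leq CK_0$.
\end{proof}

We call $s>0$ \emph{regular} if there are $C,L\geq1$ such that $M_1(R)\leq CM_s(LR)$ for all large $R$. Every $s\geq1$ is regular.

\begin{lemma}\label{lreg}
Let $s$ be regular.
\begin{enumerate}
\item[\rm(i)] If $M_s(R)=O(R^{-n})$, then, as $R\to\infty$,
$$
R^{N+\alpha}M_P^*(R)^PM_Q^*(R)^Q\to0\quad\mbox{ and }\quad R^\alpha M_Q^*(R)^Q\to0.
$$
\item[\rm(ii)] $M_s^*(R)\neq o(R^{-n})$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By Lemma \ref{llow}(ii) we have $\mu<\infty$, so $\int_{D_R}Jw^Qd\nu\to0$. Now use \eqref{J}.

(ii) We may assume $s\leq1$. If $M_s^*(R)=o(R^{-n})$, then $\int_{D_R}w^sd\nu=o(R^{N-ns})$. Since $N-ns>0$, summation over dyadic shells gives $M_s(R)=o(R^{-n})$. Hence $M_1(R)=o(R^{-n})$, contrary to Lemma \ref{llow}(ii).
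\end{proof}

\subsection{Riesz potentials and radial profiles}

Let $N>m$, so that $N\geq2$. We write $x=r\omega$ with $\omega$ in the unit sphere $\Sp$. Fix $\e_0$ with $\max\{0,\alpha-N+1\}<\e_0<\min\{1,\alpha\}$, put $d=N-1-\alpha+\e_0\in(0,N-1)$, and define
$$
\|h\|_*=\sup_{\xi\in\Sp}\int_\Sp|\xi-\omega|^{-d}|h(\omega)|\,d\omega\leq C\|h\|_{L^\infty(\Sp)}.
$$
The following is a version of \cite[Lemma A.1]{MV} in which the decay is assumed only on average.

\begin{lemma}\label{lriesz}
Let $\beta>\alpha$ and $\beta\neq N$. If $f\geq0$ and $\|f(r\,\cdot)\|_*\leq(1+r)^{-\beta}$ for all $r>0$, then
$$
(I_\alpha*f)(x)\leq C(1+|x|)^{\alpha-\min\{\beta,N\}}\quad\mbox{ in }\R^N.
$$
\end{lemma}

\begin{proof}
If $x=t\xi$ and $y=r\omega$, then $|x-y|\geq|r-t|$ and $|x-y|\geq\frac12\max\{r,t\}|\xi-\omega|$. Since $N-\alpha=(1-\e_0)+d$,
$$
(I_\alpha*f)(x)\leq C\int_0^\infty|r-t|^{\e_0-1}\max\{r,t\}^{-d}\,r^{N-1}(1+r)^{-\beta}dr.
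$$
The integral is bounded for $t\leq1$. For $t>1$, the range $r<t/2$ contributes at most $Ct^{\alpha-\min\{\beta,N\}}$. Each of the ranges $t/2<r<2t$ and $r>2t$ contributes at most $Ct^{\alpha-\beta}$.
\end{proof}

For $0<b<n$ we shall use the profiles
\begin{equation}\label{prof}
U(r)=(1+r^{m'})^{-b/m},\qquad\Phi(r)=r(1+r^{m'})^{-(m+b)/m'}.
\end{equation}
The functions $U^{m-1}$ and $\Phi/r$ are comparable to $(1+r)^{-b}$ and $(1+r)^{-m-b}$ respectively. Direct differentiation gives
\begin{equation}\label{prof2}
-\frac{m-1}{b}\,U'=\Phi^{1/(m-1)}=\frac{r^{m'}}{1+r^{m'}}\,\frac Ur,\qquad
\dv(\Phi\omega)\geq(n-b)\frac\Phi r.
\end{equation}

\section{Proof of Theorem \ref{thm1}}

Let $u$ be a positive solution. By Lemma \ref{llow}(i), $N>m$. We prove (W) in four steps.

\medskip
\noindent\textbf{Step 1:} \emph{If $\alpha/n$ is regular, then \eqref{E1} holds.}

Otherwise raise $P$ to $\alpha/n$. By \eqref{fin}, $R^\alpha M_P^*(R)^P\to0$, that is, $M_P^*(R)=o(R^{-n})$. This contradicts Lemma \ref{lreg}(ii).

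In particular, $\alpha\geq n$ implies $P>\alpha/n\geq1$. Hence \eqref{E1} holds whenever $P\geq1$, and $\alpha<n$ whenever $P<1$.

\medskip
\noindent\textbf{Step 2:} \emph{Condition \eqref{E3} holds.}

We have $P+Q>1$, since otherwise we could raise $Q$ to $1-P$ and \eqref{b1} would give $R^{m+\alpha}\leq C$.

Suppose that $Q<1$ and $(n-\alpha)P\leq N(1-Q)$. Let $X=\int_{D_R}w^Pd\nu$ and $Y=\int_{B_R}w^Pd\nu$. From \eqref{b2} and $M^*_{Q-1}\leq M_P^*$ we obtain
$$
Y\leq CR^{\,n-\alpha-N(1-Q)/P}X^{(1-Q)/P}\leq CX^{(1-Q)/P}.
$$
Since $X\leq Y$ and $(1-Q)/P<1$, the function $Y$ is bounded. Then $X\to0$, and so $Y\to0$, which is absurd. Thus $Q<1$ implies $N(1-Q)<(n-\alpha)P$. This proves \eqref{E3} when $\alpha\leq n$.

Now let $\alpha>n$ and suppose $nQ\leq\alpha$. Raise $Q$ to $\alpha/n>1$ and choose $s\in(0,1)$ with $t:=Q+s-1\geq1$. Let $k=t/(t-s)$ and $H=R^{-N}\int w^t\phi_R^{km}d\nu$. By \eqref{main} with $\psi=\phi_R^k$, \eqref{J} and H\"older's inequality,
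$$
R^\alpha H\leq CR^{-m}\int w^s\phi_R^{(k-1)m}d\nu\leq CR^nH^{s/t}.
$$
Since $t-s=(\alpha-n)/n$, this gives $M_t(R)=O(R^{-n})$. Lemma \ref{lreg}(i) then yields $M_Q^*(R)=o(R^{-n})$, contrary to Lemma \ref{lreg}(ii).

\medskip
\noindent\textbf{Step 3:} \emph{Let $\Sigma=(N+\alpha)/n$. If $P\geq1$, or if $\Sigma-1$ and $\Sigma/2$ are both regular, then \eqref{E2} holds.}

Otherwise raise $Q$ so that $P+Q=\Sigma$. Then $m+\alpha=n(P+Q-1)$. There are three possibilities.
\begin{itemize}
\item If $P<1$, then \eqref{b3} gives $M_{\Sigma-1}(R)=O(R^{-n})$.
\item If $P\geq1$ and $Q\leq1$, then \eqref{b1} gives $M_P(R)=O(R^{-n})$.
\item If $P\geq1$ and $Q>1$, take $s\in(0,1)$ with $Q+s-1\geq1$ in \eqref{bas}. Since $M_s\leq M_P$, we get $R^{m+\alpha}M_P(2R)^{P-s}M_1(R)^{Q+s-1}\leq C$. Hence $M_1(R)=O(R^{-n})$.
\end{itemize}
In each case Lemma \ref{lreg}(i) applies, and therefore
\begin{equation}\label{zero}
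\big(R^nM_P^*(R)\big)^P\,R^{nQ}M_Q^*(R)^Q\to0.
\end{equation}
By the Cauchy--Schwarz inequality, $(M^*_{\Sigma/2})^\Sigma\leq(M_P^*)^P(M_Q^*)^Q$. If $\Sigma/2$ is regular, \eqref{zero} thus contradicts Lemma \ref{lreg}(ii).

There remains the case $P\geq1$, $\Sigma<2$, in which $Q<1$. Put $y=R^nM_P^*(R)$. If $Q\leq0$, then $(M_Q^*)^Q\geq(M_P^*)^Q$, and \eqref{zero} gives $y^\Sigma\to0$. If $0<Q<1$, then \eqref{b2} and $M^*_{Q-1}\leq M^*_Q$ give $y^P\leq C(R^nM_Q^*(R))^{1-Q}$, and \eqref{zero} gives $y^{P/(1-Q)}\to0$. Either way $M_P^*(R)=o(R^{-n})$, which is impossible because $P\geq1$.

\medskip
Steps 1--3 prove (W1) when $P\geq1$.

\medskip
\noindent\textbf{Step 4:} \emph{If $P<1$, then {\rm(W2)} or {\rm(W3)} holds.}

By Step 1, $\alpha<n$. Assume first that $\alpha<n-m$ and that \eqref{W3} fails. Raise $Q$ until \eqref{W3} becomes an equality. Then $Q<1$ and $P+Q-1=(m+\alpha)P/n$. So \eqref{b1} gives $M_P(R)^P\leq CR^{-n}$, contrary to Lemma \ref{llow}(i).

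Assume next that $n-m\leq\alpha<n$. Then $\Sigma\geq2$, so \eqref{E2} holds by Step 3. For $\alpha=n-m$, conditions \eqref{W2} and \eqref{E2} are the same. Let $\alpha>n-m$, suppose that \eqref{W2} fails, and raise $Q$ until it becomes an equality. With $\lambda=(n-\alpha)/m\in(0,1)$ we then have
$$
1=(1-\lambda)P+\lambda(P+Q-1).
$$
By \eqref{fin} and dominated convergence, $M_P(R)^P=o(R^{-\alpha})$. H\"older's inequality and \eqref{b3} give
$$
M_1\leq\big(M_P^P\big)^{1-\lambda}\big(M_{P+Q-1}^{P+Q-1}\big)^\lambda=o(R^{-\alpha-m\lambda})=o(R^{-n}),
$$
contrary to Lemma \ref{llow}(ii). \qed

\section{Proof of Theorem \ref{thm2}}

Let $u$ be a positive solution, so that $N>m$. By Steps 1--3 of Section 4, it is enough to show that every $s\in(0,1)$ is regular. We use a large-scale form of the iteration behind the weak Harnack inequality \cite{T}.

Let $S=\{|x|>R_0,\ u\leq\delta/2\}$. On $S$ we have $d\nu=dx$, and $|S\cap B_R|\geq|B_R|/2$. Define $v=w^{s/m}$ on $S$ and $v=2^{(1-m)s/m}$ on $\R^N\setminus S$. Then $v\in W^{1,1}_{loc}(\R^N)$, $0<v\leq1$, and $w^{s/m}\leq Cv$ $\nu$-almost everywhere. Also $|\nabla v|\leq Cw^{s/m}u^{-1}|\nabla u|\mathbf 1_S$.

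Put $E=R^nM_s(2R)^s$. Estimate \eqref{main} with $\psi=\phi_R$ shows that $E\geq c>0$ and
$$
\int_{S\cap B_R}w^{s-1}\frac{F\cdot\nabla u}u\,dx\leq CE.
$$
Write $|\nabla v|=g_1+g_2$, where $g_1$ is the part on $\{|\nabla u|\leq1\}$ and $g_2$ is the part on $\{|\nabla u|>1\}$. By \eqref{nd} and $w<1$, both $g_1^m$ and $g_2$ are bounded by $Cw^{s-1}u^{-1}(F\cdot\nabla u)\mathbf 1_S$. Hence
$$
\int_{B_R}(g_1^m+g_2)\,dx+R^{-m}\int_{S\cap B_R}v^m\,dx\leq CE.
$$
Let $m^*=Nm/n$, $k=m(N-1)/n>m$ and $Z=\|v\|_{L^{m^*}(B_R)}$. Note that $kN/(N-1)=(k-1)m'=m^*$. We apply the Sobolev--Poincar\'e inequality in $W^{1,1}(B_R)$ to $v^k$, with the average taken over $S\cap B_R$, and then H\"older's inequality:
$$
Z^k\leq C\int_{B_R}v^{k-1}(g_1+g_2)\,dx+\frac CR\int_{S\cap B_R}v^k\,dx\leq CZ^{k-1}E^{1/m}+CE.
$$
Since $E\geq c$ and $k>m$, it follows that $Z^m\leq CE$. On the other hand, $Z^m\geq cR^nM_{sN/n}(R)^s$. Therefore
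$$
M_{sN/n}(R)\leq CM_s(2R)\quad\mbox{ for each }s\in(0,1).
$$
After finitely many applications the exponent is at least $1$, so $s$ is regular. \qed

\section{Proof of Theorem \ref{thm3}}

We first choose $b\in(0,n)$, with $bP\neq N$, such that
\begin{equation}\label{bb}
bP>\alpha,\qquad b(P+Q-1)\geq m+\alpha,\qquad b(Q-1)\geq\alpha-n.
\end{equation}
If $Q\geq1$, condition (E) allows any $b$ close to $n$. If $Q<1$, then $\alpha<n$, and we take $b$ slightly larger than $(m+\alpha)/(P+Q-1)$. This number exceeds $\alpha/P$, is less than $n$ by \eqref{E2}, and is less than $(n-\alpha)/(1-Q)$ by \eqref{E3}.

For $0<y<1/M$, let $\gamma(y)$ be the least $t>0$ with $tA(t)=y$. The function $\gamma$ is increasing, takes values in $(0,1)$, and satisfies $y/M\leq\gamma(y)^{m-1}\leq My$. With $\Phi$ as in \eqref{prof} and $\e>0$ small, define
$$
u(x)=\int_{|x|}^\infty\gamma(\e\Phi(t))\,dt.
$$
Then $u$ is Lipschitz and $\A(\nabla u)=-\e\Phi\omega$ almost everywhere. By \eqref{prof2}, $u^{m-1}$ is comparable to $\e(1+r)^{-b}$ and $L_\A u\geq c\e(1+r)^{-m-b}$, with constants independent of $\e$. Lemma \ref{lriesz} and \eqref{bb} give
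$$
(I_\alpha*u^p)u^q\leq C\e^{P+Q}(1+r)^{\alpha-\min\{bP,N\}-bQ}\leq C\e^{P+Q}(1+r)^{-m-b}.
$$
Since $P+Q>1$, the function $u$ solves \eqref{go} for small $\e$. \qed

\section{Proof of Theorem \ref{thm4}}

In case (W1) we take $a\equiv1$ and apply Theorem \ref{thm3}. So let $P<1$. We first construct a function $u$ together with a flux $F$ that need not be parallel to $\nabla u$. We then modify the pair so that it is.

\subsection{A concentrating flux}

Given $\lambda_1,\lambda_2>0$, let $V\in C^\infty(\R)$ be odd, $2$-periodic and positive on $(0,1)$, with $-\lambda_1\leq V'\leq\lambda_2$, $V(z)=\lambda_2z$ near $0$, and $V(z)=\lambda_1(1-z)$ near $1$. Such a function is obtained by rounding the corner of $\min\{\lambda_2z,\lambda_1(1-z)\}$. Let $\sigma(t,z)$ solve
\begin{equation}\label{cont}
\partial_t\sigma+\partial_z(V\sigma)=0,\qquad\sigma(0,\cdot)=1.
\end{equation}
If $Z_t$ is the flow of $V$, then
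$$
\sigma(t,Z_t(y))=\frac1{Z_t'(y)}=\exp\Big(-\int_0^tV'(Z_s(y))\,ds\Big).
$$
Thus $\sigma$ is smooth, even and $2$-periodic in $z$, and $e^{-\lambda_2t}\leq\sigma\leq e^{\lambda_1t}$. For $t$ in a bounded interval, $\sigma$ is independent of $z$ near each integer.

\begin{lemma}\label{lflow}
Let $\kappa=\min\{(1-P)\lambda_1,P\lambda_2\}$. Then $\int_0^1\sigma(t,z)^Pdz\leq C(1+t)e^{-\kappa t}$ for $t\geq0$.
\end{lemma}

\begin{proof}
Choose $z_0\in(0,1/2)$ so that $V$ is affine on $[0,z_0]$ and on $[1-z_0,1]$. Let $t_1(y)$ be the time that the orbit of $y\in(0,1)$ spends in $[0,z_0]$ before time $t$. Every orbit crosses $[z_0,1-z_0]$ in bounded time, so $Z_t'(y)\leq Ce^{\lambda_2t_1-\lambda_1(t-t_1)}$. The set $\{t_1\geq k\}$ has measure at most $e^{-\lambda_2k}$. Splitting according to the integer part $k$ of $t_1$, we find
$$
\int_0^1\sigma^Pdz=\int_0^1Z_t'(y)^{1-P}dy\leq C\sum_{0\leq k\leq t}e^{-P\lambda_2k-(1-P)\lambda_1(t-k)}\leq C(1+t)e^{-\kappa t}.\qedhere
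$$
\end{proof}

\begin{proposition}\label{pcasc}
Let $0<P<1$, $0<b_1<n$ and $0<\beta<n-(1-P)b_1$. There are a positive function $u$ and a vector field $F$, both of class $C^1(\R^N)$, such that
\begin{gather}
c(1+r)^{-n/P}\leq u^{m-1}\leq C(1+r)^{-b_1},\qquad\|u^p(r\,\cdot)\|_*\leq C(1+r)^{-\beta},\label{c1}\\
-\dv F\geq c(1+r)^{-m}u^{m-1},\label{c2}\\
F\cdot\nabla u\geq|F|^{m'}>0\quad\mbox{ for }x\neq0.\label{c3}
\end{gather}
In a ball $B_{r_0}$ we have $F=a_0|\nabla u|^{m-2}\nabla u$ with a constant $a_0\in(0,1]$.
\end{proposition}

\begin{proof}
Choose $b\in(b_1,n)$ with $\beta<b-(1-P)b_1$, and let $U,\Phi$ be given by \eqref{prof}. Take $\lambda_1=b-b_1$ and $\lambda_2=n/P-b$. Then $\kappa':=\beta-Pb<\kappa$. By Lemma \ref{lflow} we can fix $T$ so large that, with $L=T+1$,
$$
\bar\sigma:=\int_0^1\sigma(T,z)^Pdz\leq\tfrac12e^{-\kappa'L}.
$$
Fix a smooth function $\varsigma:[0,L]\to[0,T]$ with $0\leq\varsigma'\leq1$, equal to $0$ near $0$ and to $T$ near $L$. Put $\delta_0=\min\{(n-b)/2,\,b_1/3\}$. Choose $r_0\geq1$ with $b\,r_0^{m'}/(1+r_0^{m'})\geq b-b_1/3$, and write $\tau=\log(r/r_0)$.

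\smallskip
\noindent\textbf{Step 1:} \emph{A coordinate on the sphere.}
Let $\vartheta\in[0,\pi]$ be the polar angle on $\Sp$, let $e_\vartheta=\nabla_\Sp\vartheta$, and let
$$
z(\vartheta)=\int_0^\vartheta\sin^{N-2}t\,dt\Big/\int_0^\pi\sin^{N-2}t\,dt.
$$
The map $z:\Sp\to[0,1]$ carries normalized surface measure to Lebesgue measure. We regard functions of $z$ as functions on $\Sp$. If $v\in C^\infty[0,1]$ vanishes at both endpoints and is affine near them, then $W_v=v(z)e_\vartheta/z'(\vartheta)$ is a smooth vector field on $\Sp$, and
\begin{equation}\label{Wv}
W_v\cdot\nabla_\Sp h(z)=vh',\qquad\dv_\Sp W_v=v',\qquad|W_v|\leq C\|v'\|_\infty.
\end{equation}
The last bound follows from $\min\{z,1-z\}\leq Cz'(\vartheta)$.

\smallskip
\noindent\textbf{Step 2:} \emph{The density.}
Set $\rho_0=1$ and $\rho_{j+1}(z)=\rho_j(z)\sigma(T,k_jz)$. We choose the positive integers $k_j$ inductively, so large that
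\begin{equation}\label{kj}
\|V\|_\infty\|\rho_j'/\rho_j\|_\infty\leq\delta_0k_j\qquad\mbox{ and }\qquad\|\rho_{j+1}^P\|_*\leq2\bar\sigma\|\rho_j^P\|_*.
\end{equation}
To see that the second condition can be met, note that $\sigma(T,kz)^P$ converges weakly-$*$ in $L^\infty(\Sp)$ to its mean $\bar\sigma$ as $k\to\infty$. The set $\{|\xi-\cdot|^{-d}\rho_j^P:\xi\in\Sp\}$ is compact in $L^1(\Sp)$, so the convergence is uniform on it. Hence $\|\rho_j^P\sigma(T,kz)^P\|_*\to\bar\sigma\|\rho_j^P\|_*$.

For $\tau\leq0$ put $\rho=1$ and $v=0$. For $jL\leq\tau\leq(j+1)L$ put
$$
\rho(\tau,z)=\rho_j(z)\,\sigma\big(\varsigma(\tau-jL),k_jz\big),\qquad
v(\tau,z)=\varsigma'(\tau-jL)\,\frac{V(k_jz)}{k_j}.
$$
Then $\rho$ and $W_v$ are smooth on $\R\times\Sp$, and $-\lambda_1\leq\partial_zv\leq\lambda_2$. The bounds on $\sigma$ and \eqref{kj} give
\begin{equation}\label{rho}
e^{-\lambda_2\tau}\leq\rho\leq e^{\lambda_1\tau},\qquad\|\rho(\tau,\cdot)^P\|_*\leq Ce^{-\kappa'\tau}\qquad\mbox{ for }\tau\geq0.
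\end{equation}
Let $\mathcal D=\partial_\tau+v\partial_z$. By \eqref{cont}, $\mathcal D\log\rho+\partial_zv=v\rho_j'/\rho_j$ on the $j$-th interval. So \eqref{kj} yields
\begin{equation}\label{Drho}
|\mathcal D\log\rho+\partial_zv|\leq\delta_0.
\end{equation}

\smallskip
\noindent\textbf{Step 3:} \emph{The pair $(u,F)$.}
Define
$$
u=U\rho^{1/(m-1)},\qquad F=-\Phi\rho\,(\omega+W_v).
$$
The bounds \eqref{c1} follow from \eqref{rho}. By \eqref{Wv}, \eqref{prof2} and \eqref{Drho},
$$
-\dv F=\rho\dv(\Phi\omega)+\frac{\Phi\rho}r\big(\mathcal D\log\rho+\partial_zv\big)\geq\frac{n-b}2\,\frac{\Phi\rho}r,
$$
which gives \eqref{c2}. For $r\geq r_0$ we have
$$
-(m-1)\mathcal D\log u=\frac{b\,r^{m'}}{1+r^{m'}}-\mathcal D\log\rho\geq b-\frac{b_1}3-\lambda_1-\delta_0\geq\frac{b_1}3.
$$
Since $W_v$ is bounded and $(\Phi\rho)^{1/(m-1)}\leq u/r$ by \eqref{prof2}, it follows that
$$
F\cdot\nabla u=-\frac{\Phi\rho u}r\,\mathcal D\log u\geq c\,\frac{\Phi\rho u}r\geq c(\Phi\rho)^{m'}\geq c|F|^{m'}\quad\mbox{ for }r\geq r_0.
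$$
For $r\leq r_0$, \eqref{prof2} shows that $F$ is a positive constant multiple of $|\nabla u|^{m-2}\nabla u$. Multiplying $F$ by a small positive constant, we obtain \eqref{c3} and $a_0\leq1$.
\end{proof}

\subsection{Passing to a scalar coefficient}

\begin{lemma}\label{lci}
Let $D\subset\R^N$ be bounded and open. Let $u\in C^1(\R^N)$ and $F\in C(\R^N;\R^N)$ satisfy $F\cdot\nabla u\geq|F|^{m'}>0$ on $\overline D$, and let $\e>0$. Then there are a Lipschitz function $\varphi$ and a bounded vector field $\Psi$ on $\R^N$, both vanishing outside $D$, such that $|\varphi|\leq\e$, $\dv\Psi=0$ in $\R^N$, and
$$
F+\Psi=a\,|\nabla(u+\varphi)|^{m-2}\nabla(u+\varphi)\quad\mbox{ a.e. in }D,
$$
where $a$ is measurable and $0<\inf a\leq a\leq3^m$.
\end{lemma}

\begin{proof}
Fix $e_0,L>0$ with $F\cdot\nabla u>e_0$ and $3|\nabla u|\leq L$ on $\overline D$. For $(\xi,\zeta)\in\R^N\times\R^N$ write $e=\xi\cdot\zeta$, and consider the compact set
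$$
K=\big\{(\xi,\zeta):\ e=|\xi||\zeta|\geq e_0,\ \ |\xi|\leq L,\ \ |\zeta|\leq3e^{1/m'}\big\}.
$$
On $K$ we have $\zeta=a|\xi|^{m-2}\xi$ with $a=e/|\xi|^m=|\zeta|^m/e^{m-1}\in[e_0L^{-m},3^m]$. It is therefore enough to arrange that $(\nabla u+\nabla\varphi,F+\Psi)\in K$ a.e.\ in $D$.

\smallskip
\noindent\textbf{Step 1:} \emph{An open set of admissible values.}
Let $\mathcal U$ be the set of linearly independent pairs $(\xi,\zeta)$ with $e>e_0$ that have the following property. In some orthonormal basis of the plane they span, the coordinates $\xi_1,\xi_2,\zeta_1,\zeta_2$ are positive and
\begin{equation}\label{UU}
\xi_1\zeta_2<\xi_2\zeta_1,\qquad\xi_1+e/\zeta_2<L,\qquad\zeta_2+e/\xi_1<3e^{1/m'}.
\end{equation}
The set $\mathcal U$ is open, because the basis can be continued to nearby pairs. Since $\xi_2\leq e/\zeta_2$ and $\zeta_1\leq e/\xi_1$, we have $|\xi|<L$ and $|\zeta|<3e^{1/m'}$ in $\mathcal U$. Thus $\mathcal U$ is bounded.

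Let $(\xi,\zeta)=(\nabla u(x),F(x))$ with $x\in D$. If the two vectors are parallel, the pair lies in $K$. If not, the angle between them is acute, so in a suitable basis $\xi=|\xi|(\sin\gamma,\cos\gamma)$ and $\zeta=|\zeta|(\cos\gamma,\sin\gamma)$ with $0<\gamma<\pi/4$. The two sums in \eqref{UU} equal $|\xi|(\sin\gamma+2\cos\gamma)$ and $|\zeta|(\sin\gamma+2\cos\gamma)$, so the pair lies in $\mathcal U$.

Given a point of $\mathcal U$, keep the basis and $\xi_1,\zeta_2,e$ fixed, and let $\xi_2=t/\zeta_2$, $\zeta_1=(e-t)/\xi_1$ vary with $t$. The pair moves along a line. It stays in $\mathcal U$ while $t(e-t)>\xi_1^2\zeta_2^2$, and it lies in $K$ at both ends of this interval. Consequently, for each $Y\in\mathcal U$ there is $\bar Y=(\bar\xi,\bar\zeta)$ with
\begin{equation}\label{seg}
\bar\xi\neq0,\qquad\bar\xi\cdot\bar\zeta=0,\qquad|\bar Y|=\tfrac12\dist(Y,K),\qquad[Y-\bar Y,Y+\bar Y]\subset\mathcal U.
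\end{equation}

\smallskip
\noindent\textbf{Step 2:} \emph{Oscillations.}
Let $O$ be the open subset of $D$ on which $(\nabla u,F)\in\mathcal U$; we may assume that it is nonempty. Let $\mathcal X$ be the set of maps $Y=(\nabla u+\nabla\varphi,F+\Psi):O\to\mathcal U$, where $\varphi$ and $\Psi$ are smooth and compactly supported in $O$, $|\varphi|<\e$ and $\dv\Psi=0$. We claim that for each $Y\in\mathcal X$ there are $Y_k\in\mathcal X$ with
\begin{equation}\label{osc}
Y_k\rightharpoonup Y\ \mbox{ in }L^2(O),\qquad\liminf_{k\to\infty}\|Y_k-Y\|_{L^2}^2\geq c_N\int_O\dist(Y,K)^2,
\end{equation}
where $c_N>0$ depends only on $N$.

For $x_0\in O$, let $\bar Y$ be the vector that \eqref{seg} assigns to $Y(x_0)$. On every small closed ball centered at $x_0$ we have $\dist(Y,K)\leq4|\bar Y|$, and the points $Y(x)+t\bar Y$, $|t|\leq1$, form a compact subset of $\mathcal U$. By Vitali's theorem, finitely many disjoint balls of this kind carry half of the integral in \eqref{osc}. In each of them take a smooth, compactly supported function $0\leq\phi\leq1$ equal to $1$ on the concentric ball of half the radius. Add to $\varphi$ and $\Psi$, respectively,
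$$
h_k=\frac{\phi\sin(k\bar\xi\cdot x)}k\qquad\mbox{ and }\qquad
\frac{(\bar\xi\cdot\nabla h_k)\bar\zeta-(\bar\zeta\cdot\nabla h_k)\bar\xi}{|\bar\xi|^2}.
$$
The added field is divergence free. Since $\bar\xi\cdot\bar\zeta=0$, the new map is $Y_k=Y+\phi\cos(k\bar\xi\cdot x)\bar Y+O(1/k)$ in each ball. It belongs to $\mathcal X$ for large $k$, and \eqref{osc} follows.

\smallskip
\noindent\textbf{Step 3:} \emph{Conclusion.}
The weak closure $\overline{\mathcal X}$ of $\mathcal X$ in $L^2(O)$ is compact and metrizable. The $L^2$ norm is lower semicontinuous on it, so by Baire's theorem it has a point of continuity $Y_*$. Every sequence in $\mathcal X$ that converges weakly to $Y_*$ then converges strongly. Let $Y^j$ be such a sequence. By \eqref{osc} and a diagonal argument, there is another such sequence $\tilde Y^j$ with
$$
\|\tilde Y^j-Y^j\|_{L^2}^2\geq\frac{c_N}2\int_O\dist(Y^j,K)^2.
$$
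The left side tends to zero, so $Y_*\in K$ a.e.\ in $O$.

Extend by zero the functions $\varphi^j,\Psi^j$ that define $Y^j$. The $\varphi^j$ are uniformly Lipschitz, so a subsequence converges uniformly. The $\Psi^j$ are uniformly bounded and converge in $L^2$. The limits $\varphi,\Psi$ have the required properties, since $\nabla\varphi=\Psi=0$ a.e.\ outside $O$ and $(\nabla u,F)\in K$ on $D\setminus O$.
\end{proof}

\subsection{Completion of the proof}

In both cases (W2) and (W3) we have $P+Q>1$. We claim that there are $b_1\in(0,n)$ and $\beta$ with $\alpha<\beta<n-(1-P)b_1$ and
\begin{equation}\label{par}
\beta\geq\begin{cases}
m+\alpha-b_1(Q-1)&\mbox{ if }Q\geq1,\\
m+\alpha+n(1-Q)/P&\mbox{ if }Q<1.
\end{cases}
\end{equation}
In case (W3), by \eqref{W3} and $m+\alpha<n$, it suffices to take $b_1$ small and $\beta$ close to $n$.

In case (W2) we have $Q>1$ and $P+Q>2$. Let $b_*=(m+\alpha-n)/(P+Q-2)\geq0$. Condition \eqref{E2} is equivalent to $b_*<n$, and \eqref{W2} is equivalent to $n-(1-P)b_*>\alpha$. For $b_1>b_*$ we have $n-(1-P)b_1>m+\alpha-b_1(Q-1)$. So we may take $b_1$ slightly larger than $b_*$, and $\beta$ slightly smaller than $n-(1-P)b_1$.

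Let $(u,F)$ be the pair given by Proposition \ref{pcasc}. Apply Lemma \ref{lci} in each annulus $2^jr_0<|x|<2^{j+1}r_0$, $j\geq0$, with $\e$ equal to half the infimum of $u$ on that annulus. Adding the corrections, we obtain a locally Lipschitz function $u_1$ and a measurable function $a_1$ such that
$$
\frac u2\leq u_1\leq2u,\qquad0<a_1\leq3^m,\qquad\dv\big(a_1|\nabla u_1|^{m-2}\nabla u_1\big)=\dv F\quad\mbox{ in }\R^N,
$$
and $1/a_1$ is locally bounded. By Lemma \ref{lriesz}, \eqref{c1}, \eqref{par} and \eqref{c2},
$$
(I_\alpha*u_1^p)u_1^q\leq C(1+r)^{\alpha-\beta}\big(u^{m-1}\big)^Q\leq C(1+r)^{-m}u^{m-1}\leq-C\dv F.
$$
Since $p+q>m-1$, a sufficiently small positive multiple of $u_1$ solves \eqref{iso} with $a=3^{-m}a_1$. \qed

\begin{remark}
For $m=2$, convex integration is not needed if matrix coefficients are allowed. Let $\Pi$ be the orthogonal projection onto $(\nabla u)^\perp$. The matrix $\mathbf A=F\otimes F/(F\cdot\nabla u)+a_0\Pi$ equals $a_0\,{\rm Id}$ near the origin. It is smooth, bounded, symmetric and positive definite, and $\mathbf A\nabla u=F$. Thus in cases {\rm(W2)} and {\rm(W3)} the inequality $-\dv(\mathbf A(x)\nabla u)\geq(I_\alpha*u^p)u^q$ has a smooth positive solution in $\R^N$.
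\end{remark}

\end{document}
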